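\documentclass[onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\diag}{\mathrm{diag}}
\begin{document}
\title{\Large Wormholes of Arbitrary Topology without Tension in Rastall Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Known wormholes of Rastall gravity show that matter at a spherical throat can be non-exotic when the dimensionless Rastall parameter obeys $1/6<\gamma<1/4$. We prove that throughout this range any finite collection of Schwarzschild or Kerr exteriors, with arbitrary positive masses and arbitrary spins, can be joined into a smooth, geodesically complete, globally hyperbolic traversable wormhole of any orientable topology. Its matter obeys $p_i\geq0$ and $p_1+p_2+p_3\leq\rho$ everywhere, so it is free of tension and satisfies all four standard energy conditions. For no other $\gamma$ can even the null energy condition hold. In spherical symmetry we determine exactly which pairs of masses are compatible with the dominant energy condition, and which with non-negative pressures. The latter force a negative total mass, so the departure from spherical symmetry is essential.
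\end{abstract}

\maketitle

\section{Introduction}

Rastall's theory \cite{rastall}, proposed in 1972, replaces the conservation of the energy momentum tensor by the law $T^{\mu}{}_{\nu;\mu}=\lambda R_{,\nu}$. With $\kappa_r$ the coupling constant and $\gamma=\kappa_r\lambda$, the field equations are
\begin{equation}
G_{\mu\nu}+\gamma g_{\mu\nu}R=\kappa_r T_{\mu\nu}.\label{field}
\end{equation}
In units $8\pi G=c=1$ the usual Newtonian normalization \cite{rastall,morad,hbc} gives
\begin{equation}
\kappa_r=\frac{4\gamma-1}{6\gamma-1},\qquad \gamma\neq\frac16,\ \frac14 .\label{kappa}
\end{equation}
Thus $\kappa_r$ is negative precisely for $1/6<\gamma<1/4$. The theory has been applied to cosmology \cite{batista} and to neutron stars \cite{oliv}. Its equations can be rewritten as Einstein's equations with a redefined source \cite{visser18}. As is customary, we impose energy conditions on the tensor $T_{\mu\nu}$ of (\ref{field}), which the theory regards as the actual matter.

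In general relativity a traversable wormhole \cite{mt} must violate the null energy condition (NEC), whatever its shape \cite{gannon,lee,fsw}. Moradpour, Sadeghnezhad and Hendi \cite{morad} noticed that a negative $\kappa_r$ reverses the sign of this requirement at a spherical throat, and gave asymptotically flat examples. Halder, Bhattacharya and Chakraborty \cite{hbc} examined six families of spherical wormholes. They found parameter ranges with $\kappa_r<0$ in which the matter at the throat obeys the NEC and the strong energy condition (SEC). Thin shells \cite{lobo} and scalar sources \cite{bron} have also been studied in Rastall gravity.

The strongest related results that we know belong to other trace-coupled theories, with field equations of a similar algebraic type. In linear $f(R,T)$ gravity, Rosa and Kull \cite{rosa} found spherical power-law wormholes obeying the NEC, the SEC and the weak and dominant energy conditions (WEC, DEC) everywhere. Banerjee {\it et al.} \cite{banerjee} classified the non-exotic wormholes with constant redshift and positive shape function in linear $f(T,\tau)$ gravity, all of which have zero mass. Smooth compactly supported wormholes with a Schwarzschild exterior are considered in \cite{ahmad}. Wormholes with several mouths are known in general relativity \cite{emparan}, where they rely on negative energy.

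Our aim is to settle the existence problem in Rastall gravity without assuming any spatial symmetry. Theorem 1 shows that for $1/6<\gamma<1/4$ the topology, the number of ends and the vacuum field in each end can all be prescribed. The matter can moreover be made to satisfy everywhere a condition stronger than the four standard ones. Theorem 2 gives the exact range of masses in spherical symmetry, for arbitrary redshift and shape functions. To our knowledge both results are new.

Section II sets out the energy conditions, recalls the obstruction for $\kappa_r>0$ and prepares the tools for $\kappa_r<0$. Section III contains the two theorems and their proofs. Section IV discusses their scope.

\section{Traversable Wormholes and Energy Conditions in Rastall Gravity}

Let $\mathcal C$ be the set of symmetric tensors at a point which are positive definite as quadratic forms and have negative trace $T^\mu{}_\mu$. It is an open, convex, Lorentz invariant cone. A positive definite form can be diagonalized together with the metric, so $T\in\mathcal C$ means that in some orthonormal frame
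\begin{equation}
T=\diag(\rho,p_1,p_2,p_3),\qquad p_i>0,\qquad p_1+p_2+p_3<\rho .\label{gas}
\end{equation}
These inequalities are characteristic of a gas of massive particles (see e.g.\ \cite{andreasson}). We say that the {\it gas condition} holds if at every point either $T=0$ or $T\in\mathcal C$. It implies the NEC, WEC, SEC and DEC, and it also excludes tension in every direction.

Let $\Sigma$ be a closed connected orientable 3-manifold and $n\geq1$. We consider smooth stationary solutions on
\begin{equation}
\mathbb R\times(\Sigma\setminus\{n\text{ points}\}),\label{manifold}
\end{equation}
with an asymptotically flat end at each puncture, with the Killing field $\partial_t$ timelike everywhere, and with spacelike slices $t=\text{const}$. We call such a solution a {\it wormhole} unless $\Sigma=S^3$ and $n=1$, in which case space is $\mathbb R^3$. The Morris--Thorne topology is $\Sigma=S^3$, $n=2$.

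These spacetimes are automatically complete and traversable. Let $U$ be the unit vector along $\partial_t$. The Riemannian metric $\hat g_{\mu\nu}=g_{\mu\nu}+2U_\mu U_\nu$ is complete, since space consists of a compact core and asymptotically flat ends. Along a geodesic with tangent $k$, the quantity $\hat g(k,k)=g(k,k)+2g(k,\partial_t)^2/|g_{tt}|$ is bounded, so the geodesic is complete. For causal vectors $\hat g(k,k)\leq C\,dt(k)^2$ with a uniform $C$, so the slices are Cauchy surfaces. Any spatial path is timelike when followed slowly enough, so there are no horizons.

For null $k$, equation (\ref{field}) gives $\kappa_rT_{\mu\nu}k^\mu k^\nu=R_{\mu\nu}k^\mu k^\nu$. This separates two cases.

\begin{description}
\item[$\kappa_r>0$ ($\gamma<1/6$ or $\gamma>1/4$):] No wormhole obeys the NEC. This is the classical argument of Gannon and Lee \cite{gannon,lee}. The NEC implies null convergence, and the ingoing null normals of a large sphere in one end converge. If the part of the slice inside this sphere were non-compact, Penrose's argument \cite{penrose} would give an incomplete null geodesic. Hence $n=1$. The same argument in the universal cover, where the end lifts to $|\pi_1(\Sigma)|$ copies, shows that $\Sigma$ is simply connected. Thus $\Sigma=S^3$ \cite{perelman}.

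\item[$\kappa_r<0$ ($1/6<\gamma<1/4$):] This obstruction is absent. We assume this range from now on.
\end{description}

We shall work with metrics in the Gaussian form $ds^2=dl^2+h_l$. Here $h_l$ is a stationary Lorentzian metric on the product of the time axis with a closed surface. A prime denotes $\partial_l$, and $W=\frac12h^{-1}h'$. The Gauss--Codazzi equations read
\begin{equation}
R_{ll}=-\tr W'-\tr W^2,\qquad
R^a{}_b=\mathrm{Ric}(h)^a{}_b-W'^a{}_b-(\tr W)W^a{}_b,\qquad
R_{la}=\nabla_bW^b{}_a-\nabla_a\tr W.\label{gc}
\end{equation}
By (\ref{field}), $W'$ contributes to $T$ the term $\mathcal L(W')$, where $\mathcal L$ is the linear map
\begin{equation}
|\kappa_r|\mathcal L(D)_{ll}=2\gamma\,\tr D,\qquad
|\kappa_r|\mathcal L(D)^a{}_b=D^a{}_b-(1-2\gamma)(\tr D)\delta^a_b,\qquad
\mathcal L(D)_{la}=0.
\end{equation}
In diagonal matrices the time entry is listed first. For $D=\diag(1-\zeta,1,1)$ the density and the normal and tangential pressures of $\mathcal L(D)$ are
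\begin{equation}
\left.\begin{aligned}
|\kappa_r|\rho&=2-6\gamma+2\gamma\zeta\\
|\kappa_r|p_r&=2\gamma(3-\zeta)\\
|\kappa_r|p_t&=(1-2\gamma)(\zeta-k_G)\\
|\kappa_r|(\rho-p_r)&=4\gamma(\zeta-k_D)\\
|\kappa_r|(\rho-p_r-2p_t)&=2(1-4\gamma)(3-\zeta),
\end{aligned}\right\}\label{shell}
\end{equation}
where
\begin{equation}
k_D=\frac{6\gamma-1}{2\gamma}\in(0,1),\qquad k_G=\frac{2-6\gamma}{1-2\gamma}\in\left(1,\tfrac32\right).\label{ks}
\end{equation}
So $\mathcal L(D)\in\mathcal C$ exactly when $k_G<\zeta<3$. The value $\zeta=3/2$ qualifies for every $\gamma$ in our range:
\begin{equation}
\mathcal L(\tau)\in\mathcal C,\qquad \tau=\diag\left(-\tfrac12,1,1\right).\label{tau}
\end{equation}

The following lemma turns a thin shell \cite{israel,visser89} into a smooth layer. Smoothing of this kind is standard (compare \cite{miao}), but we need an error that stays small relative to the matter up to the very edge of the layer.

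\begin{lemma}
Let $dl^2+h^\pm_l$ be smooth stationary metrics near $l=0$, with $h^+_0=h^-_0$ and matter tensors $T^\pm$. Put $D=(W^+-W^-)|_{l=0}$. For small $\delta>0$ there is a smooth stationary metric $dl^2+h_l$, equal to the $\pm$ metric for $\pm l\geq\delta$, such that for $0\leq\pm l<\delta$ one has $h=h^\pm+O(\delta)$ and, in orthonormal components,
\begin{equation}
T=T^\pm+f''(l)\left[\mathcal L(D)+O(\delta)\right],\qquad f''(l)>0.\label{layer}
\end{equation}
Staticity and spherical symmetry are preserved when both sides have them.
\end{lemma}

\noindent{\it Proof.} Take a smooth even function $\beta$ of unit integral, positive on $(-1,1)$, zero elsewhere and non-decreasing on $[-1,0]$. Define $f$ by $f''=\delta^{-1}\beta(l/\delta)$ and $f=0$ for $l\leq-\delta$. Then $f(l)-f(-l)=l$, and on $[-\delta,0]$
\begin{equation}
0\leq f'\leq\min\left(\tfrac12,\delta f''\right),\qquad 0\leq f\leq\min(\delta,\delta^2f'').\label{fb}
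\end{equation}
The tensor $\Xi=(h^+-h^-)/l$ is smooth, with $\Xi|_{l=0}=2h_0D$. Set
\[
h=h^-+f(l)\,\Xi=h^++f(-l)\,\Xi .
\]
Use Gram--Schmidt frames. The components of $T$ are then smooth functions of $h$ and its derivatives up to second order. They are affine in $h''$, with coefficients depending on $h$ alone.

Let $-\delta\leq l\leq0$. By (\ref{fb}), all these arguments except $h''$ remain in a fixed compact set and differ from those of $h^-$ by $O(f+f')=O(\delta f'')$. Also $h''=(h^-)''+f''[2h_0D+O(\delta)]$. This gives (\ref{layer}). The second expression for $h$ gives the same result on $[0,\delta]$. \hfill$\square$

\medskip
Call a junction {\it admissible} if $\mathcal L(D)\in\mathcal C$ at each of its points. Since $\mathcal C$ is an open convex cone, (\ref{layer}) shows that smoothing an admissible junction with small $\delta$ preserves the gas condition. It also keeps $\partial_t$ timelike and the slices spacelike. By (\ref{tau}), a junction is admissible whenever a positive multiple of $D$ is close enough to $\tau$.

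Finally we need one family of exact solutions. Let $q$ be a flat two-metric and
\begin{equation}
ds^2=-e^{2\phi(l)}dt^2+dl^2+e^{2l}q,\qquad \phi'=-\theta .\label{cusp}
\end{equation}
For constant $\theta$ put $Q=\theta^2-2\theta+3$. From (\ref{gc}), $R=-2Q$ and the orthonormal Einstein tensor is diagonal, with entries $-3$ (time), $1-2\theta$ (normal) and $1-\theta+\theta^2$ (tangential). The matter tensor, which we call $T_\theta$, therefore satisfies
\begin{equation}
\left.\begin{aligned}
|\kappa_r|p_r&=2\gamma Q-1+2\theta>\tfrac13\theta(4+\theta)\\
|\kappa_r|p_t&=2\gamma Q-1+\theta-\theta^2>\tfrac13\theta(1-2\theta)\\
|\kappa_r|(\rho-p_r-2p_t)&=2(1-4\gamma)Q>0.
\end{aligned}\right\}
\end{equation}
The first two inequalities use $\gamma>1/6$ and the last uses $\gamma<1/4$. Hence
\begin{equation}
T_\theta\in\mathcal C\qquad\text{for }0\leq\theta\leq\tfrac12.\label{Ttheta}
\end{equation}
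For $\theta=0$ the spacetime is the product of the time axis with a hyperbolic space. Its source is a perfect fluid with
\begin{equation}
\frac p\rho=\frac{6\gamma-1}{3(1-2\gamma)},\label{eos}
\end{equation}
which runs from dust to radiation as $\gamma$ runs from $1/6$ to $1/4$.

\section{Wormhole Solutions}

\subsection{Wormholes with prescribed topology and prescribed ends}

By an {\it exterior} we mean a stationary, asymptotically flat vacuum metric on $\mathbb R\times(\mathbb R^3\setminus\text{open ball})$, smooth up to the boundary, with $\partial_t$ timelike and the slices spacelike. We also require that the geodesics normal to the boundary initially stay in the slices, so that near the boundary the metric has the Gaussian form with the same $t$.

Every static asymptotically flat vacuum region of this shape is an exterior, whatever its multipole moments. So is the region $r\geq r_1$ of the Kerr metric in Boyer--Lindquist coordinates, for any mass $M>0$, any angular momentum and any $r_1>2M$. In that case the last requirement follows from the $(t,\varphi)$ reflection symmetry.

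\begin{theorem}
Let $1/6<\gamma<1/4$, let $\Sigma$ be any closed connected orientable 3-manifold, and let $\mathcal E_1,\dots,\mathcal E_n$ be any exteriors. Then (\ref{field}) has a smooth, stationary, geodesically complete and globally hyperbolic solution on (\ref{manifold}), with $\partial_t$ timelike everywhere, such that:

(i) the matter has compact spatial support and obeys the gas condition everywhere;

(ii) the $i$-th end coincides with $\mathcal E_i$, time coordinate included, outside an arbitrarily thin neighbourhood of the boundary of $\mathcal E_i$.

\noindent If all the $\mathcal E_i$ are static, so is the solution.
\end{theorem}

\noindent{\it Proof.} We assemble finitely many smooth pieces, each obeying the gas condition, along admissible junctions. In the static pieces the constant factor in $g_{tt}$ is fixed by continuity. Building a metric on a closed manifold by modifying a hyperbolic one near a link is an idea from the theory of negative Ricci curvature \cite{gaoyau,brooks}. Here the redshift function takes an active part in the modification.

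\begin{enumerate}
\item {\it The bulk.} By the theorem of Myers \cite{myers}, which uses Thurston's hyperbolization \cite{thurston}, $\Sigma$ contains a knot $K$ whose complement has a complete finite-volume metric $g_H$ of curvature $-1$. Give this complement the spacetime metric $-dt^2+g_H$. Its matter is $T_0\in\mathcal C$. A deleted neighbourhood of $K$ is a cusp. There the metric is (\ref{cusp}) with $\phi=0$, $l\leq0$ and $q$ a flat metric on the torus.

\item {\it Filling in the knot.} In the cusp let $\theta(l)$ change from $0$ near $l=0$ to $1/2$ near some $l=l_1<0$, staying in $[0,1/2]$. The matter becomes $T_{\theta(l)}+O(|\theta'|)$. By (\ref{Ttheta}) and compactness it lies in $\mathcal C$ if the change is slow enough. At $l_1$ we have $W=\tau$.

Replace the region $l<l_1$ by Taub's plane symmetric vacuum \cite{taub},
\begin{equation}
ds^2=-e^{2\phi(l_1)}x^{-2/3}dt^2+dx^2+x^{4/3}q_1,\qquad x=1+l-l_1,\quad q_1=e^{2l_1}q .
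\end{equation}
It has $W=2\tau/(3x)$. The junction at $x=1$ has $D=\tau/3$ and is admissible.

Let $2\pi a$ be the $q_1$-length of a closed geodesic in the class of the meridian of $K$. On the torus $x=x_1$ this length is $2\pi\varrho$, with $\varrho=ax_1^{2/3}$. This flat torus bounds a flat solid torus in which the meridian bounds a disc. Indeed, if its lattice is generated by the meridian $(2\pi\varrho,0)$ and a vector $(\alpha_1,\alpha_2)$, take the Euclidean cylinder of radius $\varrho$ modulo the screw motion with angle $\alpha_1/\varrho$ and translation $\alpha_2$. Replace the region $x<x_1$ by this solid torus, with constant $g_{tt}$. It is vacuum, and $W=\diag(0,1/\varrho,0)$ on its boundary. Thus
\begin{equation}
D=\frac{2}{3x_1}\left[\tau-\frac{3x_1^{1/3}}{2a}\,\diag(0,1,0)\right],
\end{equation}
which is admissible for small $x_1$. Since the filling is along the meridian, space is now $\Sigma$.

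\item {\it Vacuum cavities.} In the unmodified hyperbolic region choose $n$ disjoint embedded balls of a common areal radius $r_b$. In each, $g_H=dr^2/(1+r^2)+r^2d\Omega_2^2$. Fix a smooth cutoff $\chi(r)$, equal to $1$ for $r\leq r_b/2$ and to $0$ near $r_b$. For small $\epsilon$ replace the metric on $\epsilon\leq r\leq r_b$ by
\begin{equation}
ds^2=-N^2dt^2+\frac{dr^2}{N^2+r^2}+r^2d\Omega_2^2,\qquad N^2=1+\frac{2\epsilon^3\chi(r)}{r}.\label{cavity}
\end{equation}
For $r\geq r_b/2$ this changes the metric by $O(\epsilon^3)$ in $C^2$. For $\epsilon\leq r\leq r_b/2$ the orthonormal Einstein tensor is
\begin{equation}
G_{00}=-3,\qquad G_{11}=N^{-2},\qquad G_{22}=G_{33}=N^{-2}+\frac{\epsilon^3}{2rN^2}\left(3+N^{-2}\right).
\end{equation}
As $\epsilon^3/r\leq\epsilon^2$, we have $T=T_0+O(\epsilon^2)\in\mathcal C$ throughout.

For $r<\epsilon$ use the Schwarzschild vacuum of mass $-\epsilon^3/2$. With $l$ increasing along $r$, it has
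\begin{equation}
W=\frac1r\diag\left(-\frac{u^2-1}{2u},u,u\right),\qquad u=\sqrt{1+\epsilon^3/r}.\label{negative}
\end{equation}
At $r=\epsilon$ the two sides give
\[
\epsilon W^-=\sqrt{1+\epsilon^2}\,\diag\left(-\frac{\epsilon^2}{2(1+\epsilon^2)},1,1\right),\qquad
\epsilon W^+=\sqrt{1+3\epsilon^2}\,\diag\left(-\frac{\epsilon^2}{1+2\epsilon^2},1,1\right).
\]
So $D=\epsilon[\tau+O(\epsilon^2)]$, which is admissible for small $\epsilon$. Fix one such $\epsilon$ for all the balls. The singular centres will be cut out in step 5.

\item {\it Collars.} Write the boundary metric of $\mathcal E_i$ as $-N_0^2(dt+\omega_0)^2+q_0$, where $\omega_0$ is a one-form and $q_0$ a Riemannian metric on $S^2$. The slices are spacelike, so $q_0>N_0^2\,\omega_0\otimes\omega_0$. Choose a smooth path $(N_\sigma,\omega_\sigma,q_\sigma)$, $0\leq\sigma\leq1$, which preserves this inequality and equals $(1,0,d\Omega_2^2)$ near $\sigma=1$. For instance, first shrink $\omega$ to zero and then interpolate $N$ and $q$ linearly. On $0\leq l\leq\eta L$ define
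\begin{equation}
h_l=-e^{-s}N_\sigma^2(dt+\omega_\sigma)^2+e^{2s}q_\sigma,\qquad s=l/\eta,\quad\sigma=s/L .\label{collar}
\end{equation}
Here $\partial_t$ is timelike and the slices are spacelike.

In an orthonormal frame whose time leg is along $\partial_t$,
\[
\partial_sh=\diag(1,2,2)+O(1/L),\qquad \partial_s^2h=\diag(-1,4,4)+O(1/L),
\]
uniformly for $0\leq s\leq L$. To see this, note that each derivative of the path brings a factor $1/L$. The terms containing derivatives of $\omega_\sigma$ carry a further factor $e^{-3s/2}$ or $e^{-3s}$, which is at most $1$. The leading values are those of (\ref{cusp}) with $\theta=1/2$.

In (\ref{gc}) the terms algebraic in $W$ and $W'$ scale as $\eta^{-2}$, the components $R_{la}$ scale as $\eta^{-1}$, and $\mathrm{Ric}(h)$ is independent of $\eta$. Therefore
\begin{equation}
\eta^2T=T_{1/2}+O(1/L)+O_L(\eta),\qquad \eta W=\tau+O(1/L),
\end{equation}
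where only the constant in $O_L$ depends on $L$. Attach $\mathcal E_i$ on the side $l<0$. This junction has $\eta D=\tau+O(1/L)+O(\eta)$.

Choose $L$ large and then $\eta$ small, the same for all $i$. Each collar then has $T\in\mathcal C$ and an admissible junction with its exterior. At their far ends all the collars have the same data,
\begin{equation}
h=-e^{-L}dt^2+e^{2L}d\Omega_2^2,\qquad W=\tau/\eta .\label{port}
\end{equation}

\item {\it Assembly.} Take a large number $u_*$ and remove from each cavity the region $r<r_*=\epsilon^3/(u_*^2-1)$. Multiply the whole metric of steps 1--3 by $(e^L/r_*)^2$. This preserves the gas condition and admissibility. The $n$ boundaries are identical, so a single rescaling of $t$ gives all of them the induced metric in (\ref{port}). Attach one collar to each boundary. By (\ref{negative}) these junctions have
\begin{equation}
D=e^{-L}\diag\left(-\frac{u_*^2-1}{2u_*},u_*,u_*\right)-\frac\tau\eta=u_*e^{-L}\left[\tau+O(1/u_*)\right].
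\end{equation}
Since $L$ and $\eta$ are already fixed, they are admissible for large $u_*$.
\end{enumerate}

We have replaced $n$ balls of $\Sigma$ by copies of $S^2\times[0,\infty)$, so the manifold is (\ref{manifold}). Apply Lemma 1 to all the junctions, in disjoint and arbitrarily thin layers. The resulting metric is smooth and satisfies (i) and (ii). It is complete and globally hyperbolic by Section II. If every $\omega_0$ vanishes, it is static. \hfill$\square$

\medskip
Together with the case $\kappa_r>0$ of Section II, this gives a dichotomy for every wormhole topology (\ref{manifold}). {\it A wormhole obeying the NEC exists if and only if $1/6<\gamma<1/4$. In that range one exists which obeys the gas condition and has any prescribed exteriors.}

\subsection{Spherically symmetric wormholes}

We now turn to the class studied in \cite{morad,hbc}, written in terms of proper distance:
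\begin{equation}
ds^2=-e^{2\phi(l)}dt^2+dl^2+r(l)^2d\Omega_2^2,\qquad l\in\mathbb R .\label{sph}
\end{equation}
Put $u=r'$, $v=r\phi'$ and $z=u-v$. The usual shape function is $b=r(1-u^2)$. Asymptotic flatness with masses $M_\pm$ means that, as $l\to\pm\infty$,
\begin{equation}
r\to\infty,\qquad \tfrac12r(1-u^2)\to M_\pm,\qquad rv\to\pm M_\pm .\label{af}
\end{equation}
The throat radius is $r_0=\min r$. We write $\mu_\pm=M_\pm/r_0$ and
\begin{equation}
F_k(\mu)=\frac{1-k-(3-2k)\mu}{\sqrt{1-2\mu}} .
\end{equation}

\begin{theorem}
Let $1/6<\gamma<1/4$, and let $k_D,k_G$ be as in (\ref{ks}). If a wormhole (\ref{sph}) obeys the DEC, then
\begin{equation}
\mu_\pm<\tfrac12,\qquad F_k(\mu_+)+F_k(\mu_-)>0\label{region}
\end{equation}
with $k=k_D$. If it obeys the NEC and $p_t\geq0$, then (\ref{region}) holds with $k=k_G$.

Conversely, any $r_0>0$ and $\mu_\pm$ satisfying (\ref{region}) are realized by a smooth wormhole (\ref{sph}) which is Schwarzschild outside a thin layer. Its matter obeys all four standard energy conditions when $k=k_D$, and the gas condition when $k=k_G$.
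\end{theorem}

\noindent{\it Proof.} Let a dot denote $r\,d/dl$, so that $\dot r=ru$. Define
\[
A=\tfrac12|\kappa_r|r^2(\rho+p_r),\qquad B=|\kappa_r|r^2(\rho+p_t),\qquad P=r^2G_{ll}=3u^2-2uz-1 .
\]
Equations (\ref{field}) and (\ref{gc}) give
\begin{equation}
\left.\begin{aligned}
\dot u&=uv+A\\
\dot z&=1+z^2-2uz+B\\
|\kappa_r|r^2\rho&=(2-6\gamma)A+2\gamma B+(1-4\gamma)P .
\end{aligned}\right\}\label{ode}
\end{equation}
With $E_k=B-kA+(1-k)P$, the last line yields
\begin{equation}
|\kappa_r|r^2(\rho-p_r)=4\gamma E_{k_D},\qquad |\kappa_r|r^2p_t=(1-2\gamma)E_{k_G}.\label{Ek}
\end{equation}
So both hypotheses imply $A\geq0$ and $E_k\geq0$ for the relevant $k\in(0,3/2)$.

\begin{enumerate}
\item {\it A monotone mass.} Place $l=0$ at a minimum of $r$. The derivative of $ue^{-\phi}$ has the sign of $A$, so $u\geq0$ for $l\geq0$. Put $c=3-2k>0$ and $Z=z-ku$. Define $y>0$ by
\begin{equation}
Z=\Psi(y),\qquad \Psi(y)=\frac{cy^2-1}{2y}.
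\end{equation}
This is possible because $\Psi$ maps $(0,\infty)$ onto $\mathbb R$ with derivative $\Psi_y>0$. Note that $\Psi(\sqrt{1-2\mu})=F_k(\mu)$ and
\begin{equation}
P=(u-y)\left(cu+1/y\right).\label{P}
\end{equation}
Consider the Misner--Sharp mass $m=\frac12r(1-u^2)$ and the companion $\tilde m=\frac12r(1-y^2)$. From (\ref{ode}),
\begin{equation}
\dot m=-\tfrac12ru\,(P+2A),\label{mdot}
\end{equation}
and
\[
\dot Z=H(u)+E_k,\qquad H(u)=2-k+Z^2+kZu-cu^2 .
\]
Substituting $Z=\Psi(y)$ gives $H(y)=\frac12(1-y^2)\Psi_y$. Also
\[
yH(u)-uH(y)=(y-u)(2-k+Z^2+cuy).
\]
Inserting these in $\dot{\tilde m}=r[\frac12u(1-y^2)-y\dot Z/\Psi_y]$, we obtain
\begin{equation}
\dot{\tilde m}=-\frac{r}{\Psi_y}\left[(y-u)(2-k+Z^2+cuy)+yE_k\right].\label{mtdot}
\end{equation}

Let $\mathcal M=\min(m,\tilde m)$ on $l\geq0$. Where $u\geq y$ we have $\mathcal M=m$, and $\dot m\leq0$ by (\ref{P}) and (\ref{mdot}). Where $u\leq y$ we have $\mathcal M=\tilde m$, and $\dot{\tilde m}\leq0$ by (\ref{mtdot}). Hence the locally Lipschitz function $\mathcal M$ is non-increasing. It decreases strictly at the throat, where $u=0<y$.

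\item {\it Necessity.} By (\ref{af}), $Z=1-k-(2-k)M_+/r+o(1/r)$ as $l\to\infty$. Since $\Psi(1)=1-k$ and $\Psi_y(1)=2-k$, it follows that $y=1-M_+/r+o(1/r)$. Thus $\mathcal M\to M_+$, and monotonicity gives
\[
\tfrac12r_0\left(1-y(0)^2\right)>M_+ .
\]
Therefore $\mu_+<1/2$ and $z(0)=\Psi(y(0))<F_k(\mu_+)$. The reflection $l\to-l$ changes the signs of $u,v,z$ and leaves $A,B,P$ unchanged. It gives $\mu_-<1/2$ and $-z(0)<F_k(\mu_-)$. Adding the two inequalities proves (\ref{region}).

\item {\it Sufficiency.} Join the Schwarzschild regions $r\geq r_*$ of masses $M_\pm=\mu_\pm r_0$, rescaling $t$ on one side to make $g_{tt}$ continuous. Put $u_\pm=\sqrt{1-2M_\pm/r_*}$ and $z_\pm=(3u_\pm^2-1)/(2u_\pm)$. Then
\[
D=\frac{u_++u_-}{r_*}\diag(1-\zeta,1,1),\qquad \zeta=\frac{z_++z_-}{u_++u_-}<\frac32 .
\]
As $z_\pm-ku_\pm=F_k(M_\pm/r_*)$, condition (\ref{region}) gives $\zeta>k$ for all $r_*$ in a small closed interval centred at $r_0$.

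For $k=k_G$ the junction is admissible by (\ref{shell}). For $k=k_D$, the same equations give $\rho-p_r>0$ and
\begin{gather*}
|\kappa_r|(\rho+p_r)=2,\qquad |\kappa_r|(\rho+p_t)=\zeta,\qquad |\kappa_r|(\rho-p_t)=4-12\gamma-(1-4\gamma)\zeta>\tfrac52-6\gamma,\\
|\kappa_r|(\rho+p_r+2p_t)=2(6\gamma-1)+2(1-2\gamma)\zeta .
\end{gather*}
All of these are positive, so $\mathcal L(D)$ obeys the four conditions strictly. In both cases (\ref{layer}), with $T^\pm=0$, shows that the smoothed metric has the stated properties for one small $\delta$ and all $r_*$ in the interval.

The throat radius of the smoothed metric is continuous in $r_*$ and equals $r_*+O(\delta)$. By the intermediate value theorem it equals $r_0$ for some $r_*$. At the throat $\dot u=A>0$, which is the flare-out condition. \hfill$\square$
\end{enumerate}

The function $F_k$ is decreasing and concave, and it vanishes at $\mu=(1-k)/(3-2k)$. So (\ref{region}) implies the following bounds, which are sharp already for $M_+=M_-$:
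\begin{align}
\frac{M_++M_-}{2}&<\frac{1-4\gamma}{2-6\gamma}\,r_0&&\text{under the DEC},\label{decbound}\\
\frac{M_++M_-}{2}&<\kappa_r\,r_0<0&&\text{under the NEC with }p_t\geq0.\label{gasbound}
\end{align}

As an illustration, take the zero tidal force family $b=r_0^\nu/r^{\nu-1}$ of \cite{morad,hbc}, which is massless for $\nu>1$. With $w=(r_0/r)^\nu$ one finds $A=\nu w/2$, $B=(\nu/2-1)w$ and $P=-w$. Hence $E_k=[(1-k)\nu/2-(2-k)]w$. By (\ref{Ek}), $\rho\geq p_r$ holds exactly when $\nu\geq2(1-2\gamma)/(1-4\gamma)$. The pressure $p_t$ is negative for every exponent, in agreement with (\ref{gasbound}).

\section{Discussion and Conclusion}

The range $1/6<\gamma<1/4$ was known to allow non-exotic matter in particular spherical wormholes. We have shown that in this range the energy conditions place no restriction on the orientable topology, the number of ends, or the masses and spins of those ends. This remains true when tension is forbidden and the trace of the matter tensor is required to be non-positive. Outside the range, the NEC alone excludes every wormhole.

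The two theorems also show what spherical symmetry costs. A spherical wormhole obeying the DEC can have two positive masses, but only within (\ref{region}), and the bound (\ref{decbound}) tends to zero as $\gamma\to1/4$. Without tension, at least one of its masses must be negative. In contrast, Theorem 1 gives static tension-free wormholes on the same manifold $\mathbb R\times(\mathbb R\times S^2)$ whose ends are Schwarzschild with any positive masses, down to radii arbitrarily close to $2M_\pm$. The negative mass called for by Theorem 2 is then confined to the vacuum cavities inside the non-spherical core.

These are existence results in the sense of Morris and Thorne, in which the matter tensor is read off from the metric. Most of the hyperbolic region is filled by the perfect fluid (\ref{eos}), but we give no equation of state for the anisotropic layers and make no claim about stability. The gas condition is algebraic and does not assert that the matter solves a kinetic equation. The geometry still violates null convergence, as it must, so the same metrics are exotic when read as solutions of Einstein's equations \cite{visser18}. Finally, the range $1/6<\gamma<1/4$ does not contain the Einstein value $\gamma=0$, near which neutron star studies place the parameter \cite{oliv}.

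\begin{thebibliography}{99}
\bibitem{rastall} P. Rastall, Phys. Rev. D {\bf 6}, 3357 (1972).
\bibitem{morad} H. Moradpour, N. Sadeghnezhad and S. H. Hendi, Can. J. Phys. {\bf 95}, 1257 (2017), arXiv:1606.00846.
\bibitem{hbc} S. Halder, S. Bhattacharya and S. Chakraborty, Mod. Phys. Lett. A {\bf 34}, 1950095 (2019), arXiv:1903.11998.
\bibitem{batista} C. E. M. Batista, M. H. Daouda, J. C. Fabris, O. F. Piattella and D. C. Rodrigues, Phys. Rev. D {\bf 85}, 084008 (2012).
\bibitem{oliv} A. M. Oliveira, H. E. S. Velten, J. C. Fabris and L. Casarini, Phys. Rev. D {\bf 92}, 044020 (2015).
\bibitem{visser18} M. Visser, Phys. Lett. B {\bf 782}, 83 (2018).
\bibitem{mt} M. S. Morris and K. S. Thorne, Am. J. Phys. {\bf 56}, 395 (1988).
\bibitem{gannon} D. Gannon, J. Math. Phys. {\bf 16}, 2364 (1975).
\bibitem{lee} C. W. Lee, Commun. Math. Phys. {\bf 51}, 157 (1976).
\bibitem{fsw} J. L. Friedman, K. Schleich and D. M. Witt, Phys. Rev. Lett. {\bf 71}, 1486 (1993).
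\bibitem{lobo} I. P. Lobo, M. G. Richarte, J. P. Morais Gra\c{c}a and H. Moradpour, {\it Thin-shell wormholes in Rastall gravity}, arXiv:2007.05641.
\bibitem{bron} K. A. Bronnikov {\it et al.}, {\it The simplest wormhole in Rastall and k-essence theories}, arXiv:2102.10797.
\bibitem{rosa} J. L. Rosa and P. M. Kull, Eur. Phys. J. C {\bf 82}, 1154 (2022), arXiv:2209.12701.
\bibitem{banerjee} A. Banerjee, T. Tangphati, S. Islam and S. Mukhtar, {\it Traversable wormholes in $f(T,\tau)$ gravity: a complete classification of the non-exotic sector}, arXiv:2608.24108.
\bibitem{ahmad} M. Ahmad, M. F. Shamir and A. K. Althukair, {\it $C^\infty$ compact-support wormholes with exact Schwarzschild exterior in trace-coupled gravity}, arXiv:2608.14259.
\bibitem{emparan} R. Emparan, B. Grado-White, D. Marolf and M. Toma\v{s}evi\'c, {\it Multi-mouth traversable wormholes}, arXiv:2012.07821.
\bibitem{andreasson} H. Andr\'easson, J. Differential Equations {\bf 245}, 2243 (2008).
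\bibitem{penrose} R. Penrose, Phys. Rev. Lett. {\bf 14}, 57 (1965).
\bibitem{perelman} G. Perelman, arXiv:math/0211159, math/0303109 and math/0307245.
\bibitem{israel} W. Israel, Nuovo Cimento B {\bf 44}, 1 (1966).
\bibitem{visser89} M. Visser, Nucl. Phys. B {\bf 328}, 203 (1989).
\bibitem{miao} P. Miao, Adv. Theor. Math. Phys. {\bf 6}, 1163 (2002).
\bibitem{gaoyau} L. Z. Gao and S.-T. Yau, Invent. Math. {\bf 85}, 637 (1986).
\bibitem{brooks} R. Brooks, J. Differential Geom. {\bf 29}, 85 (1989).
\bibitem{myers} R. Myers, Trans. Amer. Math. Soc. {\bf 273}, 75 (1982).
\bibitem{thurston} W. P. Thurston, Bull. Amer. Math. Soc. {\bf 6}, 357 (1982).
\bibitem{taub} A. H. Taub, Ann. of Math. {\bf 53}, 472 (1951).
\end{thebibliography}

\end{document}
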